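\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
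\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\vir}{\mathrm{vir}}

\title[Negative contact orders]{Negative contact orders in genus zero\\ without degeneration or localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Fan, Wu and You that expresses genus-zero virtual cycles of root stacks with large ages as graph sums of relative and rubber cycles. We show that both sides come from one localized top Chern class. The argument also gives an explicit bound on the order of the root.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective variety and $D\subset X$ a smooth divisor. Curves with prescribed tangency to $D$ can be counted by relative stable maps \cite{Li1,Li2}, or by twisted stable maps \cite{AV,AGV} to the root stack $X_{D,r}$. In genus zero, the two counts agree for large $r$ \cite{ACW,TY}. Fan, Wu and You \cite{FWY} extended this comparison to markings of age close to $1$, which they interpret as points of negative contact. Their main theorem identifies the orbifold cycle with a sum over bipartite graphs. Their relative quantum rings and Givental formalism are built on it.

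The proof in \cite{FWY} applies the degeneration formula to $X_{D,r}$ and then virtual localization to a space of maps that are both relative and twisted. This produces Hurwitz--Hodge cycles. These are evaluated by proving an equivariant form of the theorem of \cite{ACW} and localizing on both of its sides. The sequel \cite{FWY2} treats all genera, again by degeneration and localization.

Battistella, Nabijou and Ranganathan \cite{BNR} later identified the orbifold cycle with a refined class on the space of punctured maps. They note that a direct comparison of their class with the graph sum is complicated by the differences between the moduli spaces, and they obtain it through the theorem of Fan, Wu and You. The same is true of the genus-one comparison of Wang \cite{Wang}.

In this paper we derive the graph sum directly. We do not use the degeneration formula, localization, Hurwitz--Hodge cycles or logarithmic structures. Nor do we use the comparison theorem of \cite{ACW}, which comes out as a special case. From Gromov--Witten theory we need only the construction of the moduli spaces and of their virtual classes, in the form recalled in Proposition \ref{prop:standard}.

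\subsection{A summary of the paper}
Fix a topological type $\Gamma=(0,n,\beta,\rho,\vec\mu)$. It prescribes genus zero, $n$ interior markings, a curve class $\beta$, and $\rho$ relative markings with nonzero integer contact orders $\mu_i$ adding up to $\int_\beta D$. Let $\rho_-$ be the number of negative $\mu_i$, and put
\[
r_0=\max_{\beta'}\int_{\beta'}D+\sum_{\mu_i<0}|\mu_i|,
\]
where $\beta'$ runs over the finitely many classes such that $\beta'$ and $\beta-\beta'$ are effective. (We count $0$ as effective.) The following is \cite[Theorems 1.1 and 6.1]{FWY}, with an explicit range for $r$. The notation is recalled in Section \ref{sec:cycles}.

\begin{thm}\label{thm:main}
For every $r>r_0$, we have
\begin{equation}\label{eqn:main}
r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^{\vir}
=\sum_{\fG\in\cB_\Gamma}\frac1{|\Aut(\fG)|}(\mathfrak t_\fG)_*\big(C_\fG\cap[\bM_\fG]^{\vir}\big)
\end{equation}
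in $A_*(\bM_{0,n+\rho}(X,\beta)\times_{X^\rho}D^\rho)$. In particular, the left-hand side does not depend on $r>r_0$.
\end{thm}

A map $C\to X$ gives a line bundle with a section $(L,s)$ on $C$, by pulling back $\sO_X(D)$. Twisting $L$ at the negative markings turns them into markings of contact order zero. In the resulting problem we impose the $\rho_-$ equations saying that the section vanishes at these markings. This defines a class $\fz$ which does not involve $r$. The proof then has three steps.
\begin{enumerate}
\item A dimension count shows that $\fz$ gives the left-hand side of \eqref{eqn:main} (Section \ref{sec:orb}).
\item On the stack of maps to expanded targets, the $\rho_-$ equations cut out a Cartier divisor, which is a sum of divisors indexed by the graphs $\fG$. The excess intersection formula and a telescoping sum write $\fz$ as a sum over these graphs (Section \ref{sec:match}).
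\item The projective bundle formula identifies each term with the corresponding term of \eqref{eqn:main} (Appendix \ref{sec:app}).
\end{enumerate}

Several of the ideas have earlier sources. Working over the universal pair is the method of \cite{ACW,AMW}. The twist is the ``positivisation'' of \cite{BNR}, also used in \cite{Wang}, and $\fz$ is a version of the refined class of \cite{BNR}. Step (1) is a shortened form of their comparison. It uses a degree estimate at nodes from \cite[Section 4.2]{ACW}, and related dimension counts appear in \cite{Cru}. The ordering of boundary divisors in Step (2) is used in \cite[Section 2.6]{GV}, and the relations between these divisors and cotangent lines are well known (see \cite{Katz}). Product formulas for disconnected rubber appear in \cite[Appendix A]{BFGW}, and a projective bundle is used for a similar purpose in \cite[Section 4]{CJR}. Our contribution is the direct passage from $\fz$ to the graph sum in Steps (2) and (3).

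\section{The orbifold cycle and the graph sum}\label{sec:cycles}

Chow groups have rational coefficients, and rational functions of $t$ are expanded in powers of $t^{-1}$. The markings are denoted by $p_i$, and we set $\mu_i=0$ at interior markings. Let $J$ be the set of negative markings, and write $d_j=-\mu_j$ for $j\in J$. We may assume that $\bM_{0,n+\rho}(X,\beta)$ is nonempty.

\subsection{The orbifold cycle}
Taking $\beta'=0$ and $\beta'=\beta$ shows that $r_0\geq|\mu_i|$ for all $i$. For $r>r_0$, let $\bM_\Gamma(X_{D,r})$ be the stack of genus-zero twisted stable maps of class $\beta$ whose age at $p_i$ is the fractional part of $\mu_i/r$. As in \cite{AGV}, the marked gerbes are not trivialized. The morphism $\tau$ passes to coarse spaces.

\subsection{Graph notation}
An element $\fG\in\cB_\Gamma$ is a tree with vertex set $V_0\sqcup V_\infty$ and edge set $E$, in which every edge joins $V_0$ to $V_\infty$. One of $V_0,V_\infty$ may be empty. Each vertex has an effective class $\beta_v$, with $\sum\beta_v=\beta$, and each edge has a degree $d_e>0$. The markings are distributed among the vertices, and the negative ones lie on $V_0$. A vertex with $\beta_v=0$ must have valence at least $3$, counting edges and markings. Finally,
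\[
\int_{\beta_v}D=\sum_{i\in v}\mu_i-\sum_{e\ni v}d_e\quad(v\in V_0),\qquad
\int_{\beta_v}D=\sum_{i\in v}\mu_i+\sum_{e\ni v}d_e\quad(v\in V_\infty).
\]

The vertices in $V_\infty$ together define a space $\bM^\bullet_\infty(X,D)$ of relative stable maps with possibly disconnected domain. Its contact orders are the $d_e$ and the positive $\mu_i$ on $V_\infty$. Each $v\in V_0$ defines a space $\bM_v^\sim(D)$ of maps to rubber chains of $\Pp_D(N_{D/X}\oplus\sO)$. The positive markings of $v$ meet the end $D_0$, whose normal bundle is $N_{D/X}$. The edges and negative markings of $v$, called its \emph{$\infty$-roots}, meet the other end $D_\infty$ with orders $d_e$ and $d_j$. Set
\begin{equation}\label{eqn:MG}
\bM_\fG=\bM^\bullet_\infty(X,D)\times_{D^E}\prod_{v\in V_0}\bM^\sim_v(D).
\end{equation}
Its virtual class is the Gysin pullback of the product of virtual classes along the diagonal of $D^E$. The map $\mathfrak t_\fG$ projects to $X$, stabilizes and glues.

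In \cite{FWY}, a vertex $v\in V_0$ carries a class in $H_2(D,\Z)$. We record only its image $\beta_v\in H_2(X,\Z)$, and we let $\bM^\sim_v(D)$ be the union over all effective lifts. By the orbit--stabilizer formula, this does not change the sum \eqref{eqn:main}.

\subsection{The class $C_\fG$}
An expanded target is modeled on a chain of rational curves \cite[Section 2.5]{GV}. Let $\Psi$ be the cotangent line class of this chain at the relative divisor, on $\bM^\bullet_\infty(X,D)$. Let $\Psi_v$ be the cotangent line class at the end $D_\infty$, on $\bM_v^\sim(D)$. For an $\infty$-root $x$ of $v$, put $h_x=\ev_x^*D-d_x\bar\psi_x$, where $\bar\psi_x$ comes from the space of stable maps to $D$. Let $c_v(l)$ be the part of degree $l$ of $\prod_x(1+h_x)/(1-\Psi_v)$, and let $\rho_v$ be the number of $\infty$-roots of $v$. The definition in \cite[Section 5]{FWY}, with pullbacks to $\bM_\fG$ omitted, is
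\[
C_\fG=\left[\frac t{t+\Psi}\prod_{v\in V_0}
\frac{\sum_{l\geq0}c_v(l)\,t^{\rho_v-1-l}}{\prod_{e\ni v}\big((t+h_e)/d_e\big)}\right]_{t^0}.
\]
The numerator at $v$ equals $\prod_x(t+h_x)/(t-\Psi_v)$. The factors $t+h_e$ therefore cancel, and
\begin{equation}\label{eqn:CG}
C_\fG=\prod_{e\in E}d_e\cdot\left[\frac{t\,F(t)}{(t+\Psi)\prod_{v\in V_0}(t-\Psi_v)}\right]_{t^0},
\qquad F(t)=\prod_{j\in J}(t+h_j).
\end{equation}
Gluing stable maps contracts no component, so $F(t)$ is pulled back from $\bM_{0,n+\rho}(X,\beta)$.

\section{Maps to the universal pair}\label{sec:univ}

This section recalls standard material. We use the Chow groups of \cite{Kre} for Artin stacks of finite type with affine stabilizers. They have pushforwards along proper morphisms of Deligne--Mumford type \cite[Appendix B]{BS}. Virtual pullbacks commute with these pushforwards and with Chern classes, and they are functorial for compatible triples of obstruction theories. See \cite[Section 4]{Man}, together with \cite[Proposition B.18]{BS} and \cite[Appendix B]{HHS}.

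\subsection{General theory}
Let $\cA=[\A^1/\Gm]$ and $\cD=B\Gm\subset\cA$. A map to $\cA$ is a line bundle with a section. The divisor $D$ defines a smooth map $X\to\cA$ with relative tangent bundle $T=T_X(-\log D)$.

A \emph{weighted curve} is a marked prestable curve of genus zero with an effective class in $H_2(X,\Z)$ on each component, such that components of class $0$ have at least three special points. Weighted curves with given markings and total class form a stack of finite type. It is \'etale over the stack of prestable curves, and the gluing maps are finite \cite{Cos,BS}.

Let $\fS$ be the stack of triples $(C,L,s)$, where $C$ is a weighted curve of class $\beta$ with $n+\rho$ markings, $L$ has degree $\int_{\beta'}D$ on a component of class $\beta'$, and $s\in H^0(C,L)$. The map
\[
\phi:\bM_{0,n+\rho}(X,\beta)\to\fS
\]
has the perfect obstruction theory $(R\pi_*f^*T)^\vee$. For a stack $Y$ over $\fS$, write $Y_X$ for its base change along $\phi$, and $\phi^!:A_*(Y)\to A_*(Y_X)$ for the virtual pullback. Let $\fS_D\subset\fS$ be the closed substack where $s$ vanishes at all relative markings. Then
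\[
(\fS_D)_X=\bM_{0,n+\rho}(X,\beta)\times_{X^\rho}D^\rho .
\]
A vertex $v$ of a graph has an analogous stack $\fS_v$. We write $\fP_v\subset\fS_v$ for the locus $s=0$.

\subsection{Twisted, relative and rubber maps}
Let $\fO\to\fS$ parametrize twisted curves $\cC$ with coarse space $C$, together with an $r$th root $(\cL,\sigma)$ of $(L,s)$ on $\cC$. We require that the stabilizers act faithfully on $\cL$, with the prescribed ages at the markings. The stack $\fQ$ of the underlying pairs $(\cC,\cL)$ is smooth of relative dimension $-1$ over the stack of twisted curves. So it is smooth, and curves with $k$ nodes occur in codimension $k$ \cite{Ols}. The stack $\fO$ is the space of sections of $\cL$ over $\fQ$, and $R\pi_*\cL$ defines a virtual class $[\fO]^{\vir}$.

The expansion $\cA[l]$ is the quotient by $\Gm$ of a chain $\A^1\cup\Pp^1\cup\dots\cup\Pp^1$. We call the components \emph{levels} $0,\dots,l$, and we call the node between levels $k-1$ and $k$ the $k$th \emph{crease}. In a family, level $k$ has a coordinate $x_k$ vanishing at its upper end, and $x_{k-1}=u_kx_k$, where $u_k$ is the smoothing parameter of the $k$th crease. The contraction to $\cA$ is given by
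\begin{equation}\label{eqn:coord}
x_0=u_1\cdots u_k\,x_k .
\end{equation}

Fix discrete data for relative maps, with a vertex $v$ for each connected component of the domain. Li's definition, applied to $(\cA,\cD)$, gives a stack $\fR\to\prod_v\fS_v$. A point over $(C,L,s)$ consists of a contraction $c:\widetilde C\to C$ and a predeformable map $\widetilde C\to\cA[l]$ which has the given contact orders and lifts $C\to\cA$. Stability means two things.
\begin{itemize}
\item The components contracted by $c$ are \emph{trivial cylinders}: they have two special points and cover a fiber of a positive level by $z\mapsto z^d$.
\item Every positive level contains a component that is not contracted.
\end{itemize}
Omitting level $0$ gives the rubber version $\fR^\sim\to\prod_v\fP_v$, with $D_\infty$ at the bottom and $D_0$ at the top. Here we also allow some, but not all, connected components to be chains of trivial cylinders. For such a component we put $\fP_v=\cD$. A point of $\fR$ or $\fR^\sim$ is \emph{nondegenerate} if its domain and target have no nodes.

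For $\fG\in\cB_\Gamma$, the universal version of \eqref{eqn:MG} is
\[
\fM_\fG=\fR_\infty\times_{\cD^E}\prod_{v\in V_0}\fR_v^\sim .
\]
It maps to $\fS_D$ by gluing, and \eqref{eqn:CG} defines a class $C_\fG$ on it.

\begin{prop}\label{prop:standard}
These stacks have the following properties.
\begin{enumerate}
\item[(a)] The maps $\fO\to\fS$, $\fR\to\prod\fS_v$ and $\fR^\sim\to\prod\fP_v$ are proper and of Deligne--Mumford type.
\item[(b)] Let $\ell_e$ be smoothing parameters of the nodes of $\widetilde C$. Smooth-locally, $\fR$ and $\fR^\sim$ are defined in the affine space with coordinates $u_k,\ell_e$ by the equations
\[
\ell_e^{d_e}=u_k\qquad\text{for each node $e$ over the $k$th crease, of contact order $d_e$.}
\]
In particular, they are reduced, and their nondegenerate loci are dense.
\item[(c)] The base changes of $\fO$, $\fR$, $\fR_v^\sim$ and $\fM_\fG$ to $X$ are the corresponding spaces of twisted, relative, rubber and glued stable maps. The virtual classes of these spaces are $\phi^![\fO]^{\vir}$, $\phi^![\fR]$, $\phi^![\fR_v^\sim]$ and $\phi^![\fM_\fG]$.
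\end{enumerate}
Parts (a) and (b) hold for any prescription of the degrees of $L$.
\end{prop}

\begin{proof}
Part (b) is the deformation theory of predeformable maps \cite[Sections 2.8--2.9]{GV}. The logarithmic tangent bundle of $\cA$ is zero, so the only conditions on a deformation of domain and target are the displayed ones at the nodes. See also \cite[Section 4.1]{ACW}.

The base change statements in (c) hold because the root stacks and expansions of $X$ are pulled back from those of $\cA$. For the virtual class of relative maps, see \cite[Section 2.2]{AMW}: Li's obstruction theory is an extension of that of $\phi$ and that of the equations in (b), which form a regular sequence. The rubber obstruction theory has the same form \cite[Section 2.9]{GV}. For twisted maps, one applies functoriality to $X_{D,r}\to\cA\to B\Gm$, where the first map classifies the root; the relative tangent bundles are $T$ and $\cL$ \cite{ACW,BNR}. For $\fM_\fG$, one cuts edges as in \cite{Beh}. Indeed, the diagonal factors as $D\to D\times_\cD D\to D\times D$. The second map is a base change of the smooth map $\cD\to\cD\times\cD$ used to form $\fM_\fG$. The first has normal bundle $T|_D$, which is the term at the node in the normalization sequence of $f^*T$.

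Part (a) follows from the case of projective targets \cite{AV,Li1,GV}. Given $(C,L,s)$, write $L$ as a difference of very ample bundles. Together with $s$, they embed $C$ in the total space of $\sO(1,-1)$ over some $\Pp^a\times\Pp^b$. Let $Y$ be its projective completion and $D_Y$ the zero section. On $C$, the bundle $T_Y(-\log D_Y)$ is an extension of $T_{\Pp^a\times\Pp^b}$ by $\sO$, so it has no $H^1$. Hence stable maps to $Y$ give a smooth chart at $(C,L,s)$. On this chart, the maps in (a) are the proper forgetful maps for the pair $(Y,D_Y)$.
\end{proof}

\section{The orbifold cycle as a localized Chern class}\label{sec:orb}

\subsection{Removing the negative contact orders}
Put
\[
L'=L\Big(\sum_{j\in J}d_jp_j\Big),
\]
and let $\fS'$ be the stack of triples $(C,L',s')$ with $s'\in H^0(C,L')$. The inclusion $L\subset L'$ makes $\fS$ a closed substack of $\fS'$. The total degree of $L'$ is $\sum_{\mu_i>0}\mu_i$. So we can form the stacks $\fO'$ and $\fR'$ of twisted and relative maps over $\fS'$, in which the positive markings keep their contact orders and the $p_j$, $j\in J$, are interior markings.

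Let $\fN^\circ\subset\fS'$ be the locus where $C$ is smooth and $s'$ has divisor $\sum_{\mu_i>0}\mu_ip_i$. Let $\fN$ be its closure. The nondegenerate locus of $\fR'$ is $\fN^\circ$, so $\fR'\to\fN$ is proper and birational.

For $j\in J$, let $H_j$ be the pseudo-divisor on $\fS'$ given by the section $s'(p_j)$ of $L'|_{p_j}$ (see \cite[Section 2.2]{Ful}). Its class is $c_1(L|_{p_j})-d_j\psi_j=h_j$.

Every point of $\fN$ that lies on all the $H_j$ belongs to $\fS_D$. To see this, lift the point to $\fR'$. Each interior marking $p_j$ maps to $\cD$, so it lies in a positive level, and $s'$ vanishes on its whole component. Thus $s'$ is a section of $L$ vanishing at each $p_j$. It vanishes at the positive markings because it does so on $\fN^\circ$. We can therefore make the following definition.

\begin{defn}
Let $\fz=\big(\prod_{j\in J}H_j\big)\cdot[\fN]\in A_*(\fS_D)$.
\end{defn}

In other words, $\fz$ is the localized top Chern class of $\bigoplus_jL'|_{p_j}$ on $\fN$. We will show that both sides of \eqref{eqn:main} equal $\phi^!\fz$.

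\subsection{A dimension count}
Write $(\cC',\cL',\sigma')$ for the objects of $\fO'$, and $\fQ'$ for the stack of the pairs $(\cC',\cL')$.

\begin{lem}\label{lem:dim}
If $r>r_0$, then $[\fO']^{\vir}=[\fO']$, and $\fO'$ maps properly and birationally to $\fN$.
\end{lem}

\begin{proof}
If $\cC'$ is smooth, its degree and ages force $\cL'\cong\sO(\sum_{\mu_i>0}\frac{\mu_i}rp_i)$, which has $h^0=1$ and $h^1=0$. Over this dense open part of $\fQ'$, the stack $\fO'$ is a line bundle, and the complement of the zero section maps isomorphically to $\fN^\circ$. In particular $\chi(\cL')=1$ on all of $\fQ'$.

Suppose that $\cC'$ has $k\geq1$ nodes, hence $k+1$ components. We claim that $h^0(\cL')\leq k$. Since $r>r_0$, the degree of $\cL'$ on every subcurve is less than $1$. So a nonzero section on a component cannot vanish at an untwisted point, and each component has $h^0\leq1$. It is enough to show that the union of two adjacent components also has $h^0\leq1$. If their common node is untwisted, evaluation at the node is injective. If it is twisted, the ages on the two branches are $a$ and $1-a$, with $0<a<1$. Nonzero sections on both components would then make the degree of the union at least $a+(1-a)=1$. This proves the claim.

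It follows that the part of $\fO'$ over singular curves has dimension at most $\dim\fQ'$. Locally on $\fQ'$, write $R\pi_*\cL'=[K^0\to K^1]$. Then $\fO'$ is cut out of the total space of $K^0$ by $\operatorname{rk}K^1=\operatorname{rk}K^0-1$ equations, so all its components have dimension at least $\dim\fQ'+1$. Hence $\fN^\circ$ is dense in $\fO'$, and the equations form a regular sequence. Thus $\fO'$ is reduced and $[\fO']^{\vir}=[\fO']$. Properness is Proposition \ref{prop:standard}(a).
\end{proof}

\begin{prop}\label{prop:orb}
If $r>r_0$, then $r^{\rho_-}\tau_*[\bM_\Gamma(X_{D,r})]^{\vir}=\phi^!\fz$.
\end{prop}

\begin{proof}
For $(\cC,\cL)\in\fQ$, the bundle $\cL(\sum_j\frac{d_j}rp_j)$ has age zero at each $p_j$. It descends to a bundle $\cL'$ on the curve $\cC'$ obtained by forgetting the stack structure at these markings. This gives an isomorphism $\fQ\cong\fQ'$, whose inverse takes the root of order $r/\gcd(r,d_j)$ at $p_j$ and twists back. Since $0<d_j<r$, the pushforward of $\cL$ to $\cC'$ is $\cL'(-\sum_jp_j)$. So $\fO$ is the common zero locus in $\fO'$ of the sections $\sigma'(p_j)$, compatibly with $\fS\subset\fS'$, and there is a triangle
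\[
R\pi_*\cL\longrightarrow R\pi_*\cL'\longrightarrow\bigoplus_{j\in J}\cL'|_{p_j}.
\]
Let $\mathcal H_j$ be the pseudo-divisor given by $\sigma'(p_j)$. The triangle gives $[\fO]^{\vir}=(\prod_j\mathcal H_j)\cdot[\fO']^{\vir}$. As $\sigma'(p_j)^r=s'(p_j)$, the pullback of $H_j$ is $r\mathcal H_j$. By Lemma \ref{lem:dim},
\[
r^{\rho_-}[\fO]^{\vir}=\Big(\prod_{j\in J}H_j\Big)\cdot[\fO'],
\]
and this class pushes forward to $\fz$ by the projection formula. Now apply $\phi^!$.
\end{proof}

\section{Matching the localized Chern class with the graph sum}\label{sec:match}

Theorem \ref{thm:main} follows from Proposition \ref{prop:orb} and the next statement, which this section proves.

\begin{prop}\label{prop:graph}
The right-hand side of \eqref{eqn:main} equals $\phi^!\fz$.
\end{prop}

By the projection formula, $\fz$ is the pushforward of $(\prod_jH_j)\cdot[\fR']$. If $J=\emptyset$, then $\phi^!\fz$ is the pushforward of $[\bM_\Gamma(X,D)]^{\vir}$. So is the graph sum, because $F=1$ and \eqref{eqn:CG} vanishes unless $V_0=\emptyset$. From now on we assume $J\neq\emptyset$.

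\subsection{The zero locus}
At a point of $\fR'$, call a crease \emph{low} if all the markings $p_j$, $j\in J$, lie above it. If $p_j$ lies in level $k$, then $s'(p_j)$ is a unit times $u_1\cdots u_k$, by \eqref{eqn:coord}. The common zero scheme $Z$ of the $s'(p_j)$ is therefore a Cartier divisor. Its local equation is the product of the $u_k$ over the low creases. The excess intersection formula \cite[Theorem 6.3]{Ful} gives
\begin{equation}\label{eqn:excess}
\Big(\prod_{j\in J}H_j\Big)\cdot[\fR']=\left[\frac{F(t)}{t+Z}\right]_{t^0}\cap[Z]\quad\in A_*(Z),
\end{equation}
since $F(t)/(t+Z)$ is the Chern polynomial of the excess bundle $(\bigoplus_jL'|_{p_j})/\sO(Z)$.

A low crease determines a graph $\fG\in\cB_\Gamma$ as follows. Cut $\widetilde C$ at the nodes over the crease. The connected pieces below it form $V_\infty$. A piece above it may be a chain of trivial cylinders ending at a positive marking. We delete such a piece and move its marking to the adjacent vertex. The other pieces above the crease form $V_0$. Each vertex contains a component of $C$, so it is stable.

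Fix an ample divisor $A$ on $X$, and set
\[
\kappa(\fG)=\sum_{v\in V_\infty}\Big(3\int_{\beta_v}A+\operatorname{val}(v)-2\Big).
\]
This is also the sum of the same expression over the irreducible components of $\widetilde C$ below the crease. Trivial cylinders contribute zero, and all other components contribute positively. By stability, $\kappa$ strictly increases from one low crease to the next.

In particular, different low creases at a point have different graphs. The graph of the $k$th crease is locally constant along $u_k=0$. So for each $\fG$ there is an effective Cartier divisor $Z_\fG$, with local equation $u_k$ if the $k$th crease is low with graph $\fG$, and $1$ if there is no such crease. List the graphs as $\fG_1,\dots,\fG_m$ with $\kappa$ nondecreasing, and put
\[
U_a=Z_{\fG_1}+\dots+Z_{\fG_a},\qquad\text{so that}\quad U_0=0,\quad U_m=Z.
\]
Since $U_{a-1}\cdot[U_a]=U_a\cdot[U_{a-1}]$ in $A_*(Z)$, we have a telescoping sum
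\begin{equation}\label{eqn:telescope}
\frac{[Z]}{t+Z}
=\sum_{a=1}^m\left(\frac{[U_a]}{t+U_a}-\frac{[U_{a-1}]}{t+U_{a-1}}\right)
=\sum_{a=1}^m\frac{t\,[Z_{\fG_a}]}{(t+U_{a-1})(t+U_a)}.
\end{equation}

\subsection{The contribution of a graph}\label{sec:contribution}
Fix $\fG=\fG_a$, and let $I$ be the set of positive markings on $V_\infty$. The part of a map below the crease of type $\fG$ is a point of $\fR_\infty$. The part above it is a point of a rubber stack
\[
\fU\longrightarrow\prod_{v\in V_0}\fP_v\times\cD^I .
\]
Here all components map to a single rubber target, the line bundle is $L'$, and the $p_j$ are interior markings. There is one connected component for each $v\in V_0$, and one chain of cylinders of degree $\mu_i$ for each $i\in I$. Let $\Psi_\infty$ be the cotangent line class at the bottom of this rubber. Put
\[
\fM'_\fG=\fR_\infty\times_{\cD^{E\sqcup I}}\fU .
\]

Near a point where the $k$th crease has graph $\fG$, Proposition \ref{prop:standard}(b) shows that $Z_\fG$ is given by $u_k=0$ and $\ell_e^{d_e}=0$, for the nodes $e$ over that crease. These nodes are indexed by $E\sqcup I$. The reduced locus $u_k=\ell_e=0$ is where the map splits along the crease. A point of $\fM'_\fG$ is such a split map with an identification of its graph with $\fG$. So the gluing map $\gl:\fM'_\fG\to(Z_\fG)_{\mathrm{red}}$ is an $\Aut(\fG)$-torsor, and
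\begin{equation}\label{eqn:mult}
[Z_\fG]=\frac{\prod_{e\in E}d_e\prod_{i\in I}\mu_i}{|\Aut(\fG)|}\,\gl_*[\fM'_\fG].
\end{equation}

Next we compute the two factors in the denominator of \eqref{eqn:telescope}. By the choice of ordering, $\gl^*U_{a-1}$ has local equation $u_1\cdots u_{k-1}$. By \eqref{eqn:coord}, this is the zero divisor of the section $dx_0=u_1\cdots u_{k-1}\,dx_{k-1}$ of the cotangent line at the top of the lower chain. So its class is $\Psi$. Since $u_k$ is the smoothing parameter of a node, $\gl^*\sO(Z_\fG)$ is the tensor product of the tangent lines to the two branches of the chain there. Its class is $-\Psi-\Psi_\infty$. Therefore
\begin{equation}\label{eqn:psi}
\gl^*U_{a-1}=\Psi,\qquad\gl^*U_a=-\Psi_\infty .
\end{equation}
Combining \eqref{eqn:excess}--\eqref{eqn:psi}, we obtain
\begin{equation}\label{eqn:sum}
\Big(\prod_{j\in J}H_j\Big)\cdot[\fR']
=\sum_{\fG\in\cB_\Gamma}\frac{\prod_Ed_e\prod_I\mu_i}{|\Aut(\fG)|}\,
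\gl_*\left(\left[\frac{t\,F(t)}{(t+\Psi)(t-\Psi_\infty)}\right]_{t^0}\cap[\fM'_\fG]\right).
\end{equation}

It remains to replace $\fM'_\fG$ by $\fM_\fG$. Their maps to $\fS_D$ both factor through the stack
\[
\fB_\fG=\fR_\infty\times_{\cD^E}\prod_{v\in V_0}\fP_v,
\]
which is proper over $\fS_D$ and carries the classes $\Psi$ and $F(t)$. Let $\epsilon':\fM'_\fG\to\fB_\fG$ and $\epsilon:\fM_\fG\to\fB_\fG$ be the projections. Lemma \ref{lem:rubber} in the appendix states that
\begin{equation}\label{eqn:rubber}
\prod_{i\in I}\mu_i\cdot\epsilon'_*\left(\frac{[\fM'_\fG]}{t-\Psi_\infty}\right)
=\epsilon_*\left(\frac{[\fM_\fG]}{\prod_{v\in V_0}(t-\Psi_v)}\right).
\end{equation}
Push \eqref{eqn:sum} forward to $\fS_D$, substitute \eqref{eqn:rubber}, and compare with \eqref{eqn:CG}. We find that $\fz$ is the sum over $\fG$ of the pushforwards of $C_\fG\cap[\fM_\fG]/|\Aut(\fG)|$. Applying $\phi^!$ and Proposition \ref{prop:standard}(c) proves Proposition \ref{prop:graph}, and with it Theorem \ref{thm:main}.\qed

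\appendix
\section{A lemma on rubber cycles}\label{sec:app}

We keep the notation of Section \ref{sec:contribution}. The idea is that the bottom level of a rubber map is a section of a line bundle, up to scale. This line bundle is the same whether we regard $p_j$ as a pole for $L$ or as an interior marking for $L'$.

\begin{lem}\label{lem:rubber}
The identity \eqref{eqn:rubber} holds in $A_*(\fB_\fG)[\![t^{-1}]\!]$.
\end{lem}

\begin{proof}
Let $C_v$ be the universal curve over $\fP_v$, and let $q_e$ be the marking for an edge $e\ni v$. Put
\[
M_v=L\Big(\sum_{j\in J,\ j\in v}d_jp_j+\sum_{e\ni v}d_eq_e\Big)=L'\Big(\sum_{e\ni v}d_eq_e\Big).
\]
For a nonempty subset $W\subset V_0$, consider the projective cone over $\prod_{v\in W}\fP_v$ which parametrizes lines
\[
N\subset\bigoplus_{v\in W}H^0(C_v,M_v).
\]
Let $\Pp_W^\circ$ be the locus where each $C_v$ is smooth and a generator of $N$ has divisor $\sum_{i\in v,\,\mu_i>0}\mu_ip_i$ on $C_v$. Let $\Pp_W$ be its closure. For $W=\{v\}$, we write $\Pp_v$ for this stack and $N_v$ for its tautological line.

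We construct maps
\begin{equation}\label{eqn:maps}
\fR_v^\sim\longrightarrow\Pp_v,\qquad\fU\longrightarrow\Pp_{V_0}\times\cD^I .
\end{equation}
Take a family in $\fR^\sim_v$, and let $N$ be the tangent line at the bottom of the target chain. Contract all levels except the bottom one. In the resulting $\Pp^1$-bundle, the complement of $D_\infty$ is the total space of $L\otimes N^{-1}$. So the rubber map gives a homomorphism
\[
N\longrightarrow c^*L\Big(\sum_xd_x\tilde x\Big),
\]
where $\tilde x$ runs over the $\infty$-roots on $\widetilde C$. It is nonzero on each component in the bottom level. Compose it with the natural maps $\sO(\tilde x)\to c^*\sO(x)$, which are isomorphisms away from the contracted components. As $c_*\sO=\sO$, we get a homomorphism $N\to M_v$ on $C_v$. For a family in $\fU$, the same construction with $L'$ gives homomorphisms $N\to M_v$ for all $v\in V_0$. In both cases the bottom level contains an uncontracted component, so in every fiber at least one of these homomorphisms is nonzero. This defines the maps \eqref{eqn:maps}. They are proper by Proposition \ref{prop:standard}(a), and the classes of the tautological lines pull back to $-\Psi_v$ and $-\Psi_\infty$.

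A nondegenerate rubber map on $C_v$ is the same as a line $N$ with a homomorphism $N\to M_v$ having the prescribed divisor. Given $N$ and a point of $\cD$, there is a unique trivial cylinder of degree $\mu_i$, and it has $\mu_i$ automorphisms. The nondegenerate loci are dense. So the first map in \eqref{eqn:maps} is birational, and the second has degree $1/\prod_I\mu_i$.

Finally, consider the bundle of lines
\[
p:\Pp\Big(\bigoplus_{v\in V_0}N_v\Big)\longrightarrow\prod_{v\in V_0}\Pp_v .
\]
A line $N\subset\bigoplus N_v$ is also a line in $\bigoplus H^0(C_v,M_v)$. This gives a proper map $\Pp(\bigoplus N_v)\to\Pp_{V_0}$ preserving the tautological line. It is birational, since it identifies $\Pp_{V_0}^\circ$ with the dense open set of lines over $\prod\Pp_v^\circ$ that project onto every $N_v$. The projective bundle formula \cite[Sections 3.1--3.2]{Ful} gives
\[
p_*\left(\frac{[\Pp(\bigoplus N_v)]}{t+c_1(N)}\right)=\frac{[\prod\Pp_v]}{\prod_v(t+c_1(N_v))}.
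\]

Now pull all these stacks back along $\fB_\fG\to\prod_v\fP_v\times\cD^I$. This map is a base change of $\fR_\infty\to\cD^{E\sqcup I}$, which is flat, as is every map to the classifying stack of a torus over $\C$. So the degrees found above do not change. The stacks $\fU$ and $\prod\fR_v^\sim$ become $\fM'_\fG$ and $\fM_\fG$. By the projection formula, each side of \eqref{eqn:rubber} equals the pushforward to $\fB_\fG$ of $1/(t+c_1(N))$ capped with the fundamental class of the pullback of $\Pp_{V_0}$.
\end{proof}

\end{document}
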